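\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cl}[thm]{Claim}

\newcommand{\problembox}[3]{%
\begin{center}
\fbox{\begin{minipage}{0.95\linewidth}
\textsc{#1}\\[0.3ex]
\textbf{Input:} #2\\[0.3ex]
\textbf{Question:} #3
\end{minipage}}
\end{center}}

\title{A short proof of the hardness of packing rainbow spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Packing common bases of two matroids is hard already for a graphic matroid and a partition matroid. B\'erczi, Cs\'aji and Kir\'aly, and independently H\"orsch, Kaiser and Kriesell, proved that recognizing edge-colored graphs with two disjoint rainbow spanning trees is NP-complete, even if the graph consists of two spanning trees and every color is used exactly twice.

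We give a simpler proof of this theorem. It is a single reduction from Monotone Not-All-Equal 3-Sat in which the graph consists of one wheel with five spokes per clause and nothing else. In particular, there are no variable gadgets. We also give a short direct proof that packing two parity spanning trees is NP-complete.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Disjoint bases of one matroid can be found efficiently by matroid partition~\cite{EF}, and one common basis of two matroids can be found by matroid intersection~\cite{Ed70}. The common generalization of these tasks asks for several disjoint common bases. It has a good solution in some important cases, including strongly base orderable matroids~\cite{DM} and arborescences of a digraph~\cite{Ed73}.

In the case of arborescences, one matroid is graphic and the other is a partition matroid whose classes are the sets of arcs with a common head. If we allow an arbitrary partition of the edges and regard its classes as colors, then we are looking for disjoint spanning trees in which no color is repeated. Such trees are called \emph{rainbow}.

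\paragraph{Previous work.}

B\'erczi and Schwarcz~\cite{BS} showed that packing two common bases requires exponentially many oracle calls in general, and that it is NP-hard for linear matroids. The case of rainbow spanning trees was settled in two independent papers. Both reduce from Monotone Not-All-Equal 3-Sat, and both use a chain of copies of $K_4$ to carry the value of a variable to its occurrences.

B\'erczi, Cs\'aji and Kir\'aly~\cite{BCK} start from formulas in which every variable occurs exactly four times. They take a $K_4$ for each occurrence and a triangle for each clause, and join these to each other and to a root. Their graph has $30$ edges per clause. H\"orsch, Kaiser and Kriesell~\cite{HKK} take a $K_4$ for each occurrence and another for each clause. This leaves color classes of size one, which they remove in a second reduction by doubling the graph, ending with $48$ edges per clause. They also prove hardness for every fixed number $k\geq 3$ of trees.

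\paragraph{Our results.}

We consider the following decision problem.

\problembox{Packing Rainbow Spanning Trees}{A graph $G$ with colored edges, and a positive integer $k$.}{Does $G$ have $k$ edge-disjoint rainbow spanning trees?}

We give a new proof of the main theorem of~\cite{BCK}, with all of its restrictions on the instance. The proof uses one gadget with $10$ edges per clause, and needs neither a bound on the number of occurrences nor a second reduction. The idea is to write a clause $(x,y,z)$ as the palindrome $x,y,z,y,x$ on the spokes of a wheel. Two color classes inside the wheel then force each of three spokes into the opposite tree from a partner edge on the rim. Thus the wheel that tests a clause also passes the value of each variable on to its next occurrence, and variable gadgets become unnecessary.

Several ingredients come from earlier work. Gluing gadgets at one vertex and testing a clause on the spokes of $K_4$, the wheel with three spokes, are from~\cite{HKK}, where larger odd wheels also appear, with a different coloring, as negative instances. Both~\cite{BCK} and~\cite{HKK} link consecutive occurrences of a variable by color classes. The way in which we divide a wheel into two trees is used for the clause cycles in~\cite{BS,BCK}. To our knowledge, the five-spoke gadget and the elimination of variable gadgets are new.

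We also treat the companion problem in which paired edges must stay together. A \emph{parity spanning tree} is a spanning tree that is a union of pairs.

\problembox{Packing Parity Spanning Trees}{A graph $G$, a partition of its edge set into pairs, and a positive integer $k$.}{Does $G$ have $k$ edge-disjoint parity spanning trees?}

Its hardness is deduced in~\cite{BCK} from that of the rainbow problem. We observe that it encodes the $3$-edge-coloring of cubic graphs directly.

\paragraph{Paper organization.}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:rainbow} contains the proof of the main theorem, and Section~\ref{sec:further} deals with parity spanning trees.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{General notation.}

We write $[n]=\{1,\dots,n\}$ and identify a spanning subgraph with its edge set. A partition $E=T_1\cup T_2$ \emph{splits} a pair of edges if each part contains one of them.

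\paragraph{Wheels.}

Throughout, a \emph{wheel} has a \emph{hub} $h$, five further vertices $v_1,\dots,v_5$, the \emph{spokes} $s_i=hv_i$, and the \emph{rim edges} $r_i=v_iv_{i+1}$, where $i\in[5]$ and $v_6=v_1$.

\paragraph{Rainbow spanning trees.}

Suppose that $G=(V,E)$ has $2(|V|-1)$ edges and that all color classes have size two. Then two disjoint spanning trees necessarily partition $E$, and they are both rainbow if and only if this partition splits every color class.

\section{Packing rainbow spanning trees}
\label{sec:rainbow}

An instance of Monotone Not-All-Equal 3-Sat is a list of clauses, each of which is a triple of unnegated, not necessarily distinct variables. One has to decide whether there is a \emph{not-all-equal assignment}, that is, a truth assignment under which every clause has both a true and a false variable. Schaefer~\cite{Sch} proved that this problem is NP-complete. We use no other result in this section.

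\begin{thm}\label{thm:rainbow}
\textsc{Packing Rainbow Spanning Trees} is NP-complete for $k=2$, even if $G$ is the union of two disjoint spanning trees and every color class has size exactly two. Moreover, $G$ may be required to be simple and planar.
\end{thm}

\begin{proof}
Membership in NP is clear. Let $\Phi$ be an instance of Monotone Not-All-Equal 3-Sat with $m$ clauses. Let $G=(V,E)$ consist of one wheel for each clause, where the wheels share the hub $h$ and are otherwise disjoint. This graph is simple and planar, with $|V|=5m+1$ and $|E|=10m$.

Divide the edges of each wheel into the five \emph{mirror pairs} $\{s_i,r_{6-i}\}$, that is,
\[
\underbrace{\{s_1,r_5\},\quad \{s_2,r_4\},\quad \{s_3,r_3\}}_{\text{the three occurrences in the clause}},
\qquad
\underbrace{\{s_4,r_2\},\quad \{s_5,r_1\}}_{\text{color classes}}.
\]
We make the last two pairs color classes; see Figure~\ref{fig:wheel}. For $i\in[3]$, the $i$th pair represents the occurrence of a variable in the $i$th position of the clause. For each variable, list the pairs representing its occurrences as $\{a_1,b_1\},\dots,\{a_t,b_t\}$, where $a_j$ is the spoke and $b_j$ is the rim edge, and create the color classes
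\[
\{b_1,a_2\},\ \{b_2,a_3\},\ \dots,\ \{b_t,a_1\}.
\]
Now every edge lies in exactly one color class, and every class has size two. The construction takes polynomial time.

\begin{figure}[t]
\centering
\begin{tikzpicture}[
  vert/.style={circle,draw,fill=white,inner sep=1pt,minimum size=16pt,font=\small},
  lab/.style={fill=white,inner sep=1.5pt,font=\small},
  one/.style={line width=2pt},
  two/.style={line width=0.5pt}]
\node[vert] (h) at (0,0) {$h$};
\node[vert] (v1) at (234:3) {$v_1$};
\node[vert] (v2) at (162:3) {$v_2$};
\node[vert] (v3) at (90:3) {$v_3$};
\node[vert] (v4) at (18:3) {$v_4$};
\node[vert] (v5) at (306:3) {$v_5$};
\draw[one] (h) -- node[lab] {$s_1\,(x)$} (v1);
\draw[two] (h) -- node[lab] {$s_2\,(y)$} (v2);
\draw[two] (h) -- node[lab] {$s_3\,(z)$} (v3);
\draw[two,blue] (h) -- node[lab] {$s_4\,(y)$} (v4);
\draw[one,red] (h) -- node[lab] {$s_5\,(x)$} (v5);
\draw[two,red] (v1) -- node[lab] {$r_1\,(x)$} (v2);
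\draw[one,blue] (v2) -- node[lab] {$r_2\,(y)$} (v3);
\draw[one] (v3) -- node[lab] {$r_3\,(z)$} (v4);
\draw[one] (v4) -- node[lab] {$r_4\,(y)$} (v5);
\draw[two] (v5) -- node[lab] {$r_5\,(x)$} (v1);
\end{tikzpicture}
\caption{The wheel of a clause $(x,y,z)$, with the color classes $\{s_4,r_2\}$ and $\{s_5,r_1\}$. The labels used in Claim~\ref{cl:forward} are in parentheses. If $x$ is true and $y,z$ are false, then the thick edges go to $T_1$ and the thin ones to $T_2$.}
\label{fig:wheel}
\end{figure}

We use the following way of producing spanning trees.
\begin{itemize}
\item[$(*)$] \emph{Suppose that, in every wheel, a partition $E=T_1\cup T_2$ splits $\{s_i,r_i\}$ for all $i\in[5]$ and gives each part a spoke. Then $T_1$ and $T_2$ are spanning trees.}
\end{itemize}
Indeed, a part that misses $s_i$ contains $r_i$. Hence, from any $v_i$, we can follow the rim within that part until we meet one of its spokes, which leads to $h$. So both parts are connected, and both have $5m=|V|-1$ edges. Taking $s_1,r_2,r_3,r_4,r_5$ from every wheel as $T_1$ shows that $G$ is the union of two disjoint spanning trees.

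It remains to verify the two directions of the reduction.

\begin{cl}\label{cl:forward}
A not-all-equal assignment of $\Phi$ yields two disjoint rainbow spanning trees of $G$.
\end{cl}

\begin{proof}
In the wheel of a clause $(x,y,z)$, label both $s_1,\dots,s_5$ and $r_1,\dots,r_5$ by $x,y,z,y,x$. Let $T_1$ consist of the spokes with a true label and the rim edges with a false label, and let $T_2$ consist of all other edges. By $(*)$, these are spanning trees. Since $x,y,z,y,x$ is a palindrome, the two edges of a mirror pair have the same label. Therefore every color class consists of a spoke and a rim edge with the same label, and so it is split.
\end{proof}

\begin{cl}\label{cl:backward}
Two disjoint rainbow spanning trees $T_1,T_2$ of $G$ yield a not-all-equal assignment of $\Phi$.
\end{cl}

\begin{proof}
The trees partition $E$ and split every color class. We first show that in each wheel they split all five mirror pairs. Two of these pairs are color classes.

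Suppose that $s_3$ and $r_3$ lie in the same tree. Then the other tree contains $s_4$, because $s_3,r_3,s_4$ form a triangle. It also contains $r_2$, because $r_2,s_3,r_3$ are the only edges at $v_3$. This is impossible, as $\{s_4,r_2\}$ is a color class. In the same way, if $s_1$ and $r_5$ lay in the same tree, then the triangle $s_5,r_5,s_1$ and the edges $r_5,s_1,r_1$ at $v_1$ would force the color class $\{s_5,r_1\}$ into the other tree. Thus four mirror pairs are split. Neither tree has more than five edges on the six vertices of the wheel, so the remaining pair $\{s_2,r_4\}$ is split as well.

Now consider a variable and its pairs $\{a_j,b_j\}$. Both $\{a_j,b_j\}$ and $\{b_j,a_{j+1}\}$ are split, so the spokes $a_1,\dots,a_t$ all lie in one tree. Set the variable to true if this tree is $T_1$, and to false otherwise.

If the three variables of a clause had the same value, then the spokes $s_1,s_2,s_3$ of its wheel would lie in one tree. The other tree would contain their mirror partners $r_5,r_4,r_3$. It would also contain $r_1$ and $r_2$, since each of these forms a triangle with two of $s_1,s_2,s_3$. Hence it would contain the whole rim, which is a cycle, a contradiction.
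\end{proof}

Claims~\ref{cl:forward} and~\ref{cl:backward} complete the proof of the theorem.
\end{proof}

\section{Further results}
\label{sec:further}

The hardness of the parity problem, first proved in~\cite{BCK}, also has a proof with a single gadget. We use Holyer's theorem~\cite{Hol} that it is NP-complete to decide whether a cubic graph has a proper edge-coloring with three colors. Claim~\ref{cl:k4} below is a known fact; versions of it appear in~\cite{BCK,HKK,Gar}.

\begin{thm}\label{thm:parity}
\textsc{Packing Parity Spanning Trees} is NP-complete for $k=2$, even if $G$ is a simple planar graph that is the union of two disjoint spanning trees.
\end{thm}

\begin{proof}
Membership in NP is clear. Given a cubic graph $H$, take a copy $K^v$ of $K_4$ for each vertex $v$ of $H$, and let $G$ be obtained by gluing these copies together at one common vertex. Index the three perfect matchings of $K^v$ as $M^v_e$, where $e$ runs over the edges of $H$ at $v$. For each edge $e=uv$ of $H$, form two pairs by matching the two edges of $M^u_e$ bijectively with the two edges of $M^v_e$.

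\begin{cl}\label{cl:k4}
A set $F\subseteq E(K_4)$ and its complement are both spanning trees if and only if $F$ meets the three perfect matchings in $0$, $1$ and $2$ edges, in some order.
\end{cl}

\begin{proof}
Either condition implies $|F|=3$, so the intersection sizes are $1,1,1$ or $0,1,2$. In the first case, the edges of $F$ pairwise intersect, so $F$ is a triangle or a star, and the complement of a star is a triangle. In the second case, each of the two sets is a perfect matching with one more edge, and hence a spanning path.
\end{proof}

An edge set is a spanning tree of $G$ exactly when it induces one in every $K^v$. In particular, $G$ is the union of two disjoint spanning trees, and it is clearly simple and planar.

If $T_1,T_2$ are disjoint parity spanning trees, then $\varphi(e)=|T_1\cap M^u_e|=|T_1\cap M^v_e|$ is well defined for every edge $e=uv$ of $H$. By Claim~\ref{cl:k4}, $\varphi$ is a proper edge-coloring of $H$ with the colors $0,1,2$. Conversely, given such a coloring $\varphi$, put $\varphi(e)$ of the two pairs formed for $e$ into $T_1$ and the rest into $T_2$, for every edge $e$ of $H$. By Claim~\ref{cl:k4} again, $T_1$ and $T_2$ are disjoint parity spanning trees.
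\end{proof}

\begin{thebibliography}{10}

\bibitem{BCK}
K.~B\'erczi, G.~Cs\'aji, and T.~Kir\'aly.
On the complexity of packing rainbow spanning trees.
arXiv:2206.11924, 2022.

\bibitem{BS}
K.~B\'erczi and T.~Schwarcz.
Complexity of packing common bases in matroids.
\emph{Mathematical Programming}, 188:1--18, 2021.

\bibitem{DM}
J.~Davies and C.~McDiarmid.
Disjoint common transversals and exchange structures.
\emph{Journal of the London Mathematical Society (2)}, 14:55--62, 1976.

\bibitem{Ed70}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{Ed73}
J.~Edmonds.
Edge-disjoint branchings.
In \emph{Combinatorial Algorithms}, pages 91--96. Algorithmics Press, 1973.

\bibitem{EF}
J.~Edmonds and D.~R. Fulkerson.
Transversals and matroid partition.
\emph{Journal of Research of the National Bureau of Standards}, 69B:147--153, 1965.

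\bibitem{Gar}
B.~Garami.
A note on the list chromatic number of two matroids.
arXiv:2610.07318, 2026.

\bibitem{Hol}
I.~Holyer.
The NP-completeness of edge-coloring.
\emph{SIAM Journal on Computing}, 10(4):718--720, 1981.

\bibitem{HKK}
F.~H\"orsch, T.~Kaiser, and M.~Kriesell.
Rainbow bases in matroids.
\emph{SIAM Journal on Discrete Mathematics}, 38, 2024. arXiv:2206.10322.

\bibitem{Sch}
T.~J. Schaefer.
The complexity of satisfiability problems.
In \emph{Proceedings of the 10th Annual ACM Symposium on Theory of Computing}, pages 216--226, 1978.

\end{thebibliography}

\end{document}
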